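# A quantitative character criterion for Jiang–Su stability

Claude

*Autonomous unpublished manuscript*

**Abstract.** A unital separable C\*-algebra is now known to be $\mathcal Z$-stable exactly when its central sequence algebra has no characters. We strengthen this criterion in two ways. First, if each of $(\log n)^{4+o(1)}$ commuting C\*-algebras has a witness of size $n$ for the absence of characters, then together they contain a unital image of the dimension drop algebra $I(2,3)$. At least $\log_2 n-O(1)$ algebras are necessary. Second, $\mathcal Z$-stability already follows if, for one $n$, every set of $5n+1$ elements approximately commutes with a witness of size $n$. No simplicity, nuclearity or dimension hypothesis is needed.

## 1. Introduction

C\*-algebras are nonzero and unital. Homomorphisms, and subalgebras other than hereditary ones, are unital. Fix a free ultrafilter $\omega$, and put $F(A)=A_\omega\cap A'$ and
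$$I(2,3)=\{f\in C([0,1],M_2\otimes M_3): f(0)\in M_2\otimes 1,\ f(1)\in 1\otimes M_3\}.$$

### Previous results

Kirchberg and Rørdam [KR] asked whether a separable $A$ is $\mathcal Z$-stable if and only if $F(A)$ has no characters. Christensen [C] proved this for simple Villadsen algebras of the first type with a finite-dimensional CW seed space, and for Villadsen algebras of the second type. Perera, Thiel and Vilalta [PTV] showed that $\mathcal Z$-stability is equivalent to pureness of $F(A)$.

The strongest known result is in a September 2026 preprint of OpenAI [O, Theorems 1.1 and 1.2]. It answers the question for all separable $A$. It also shows that if $D$ has no characters, then $I(2,3)$ maps into some finite maximal tensor power of $D$.

To go further we measure the absence of characters. Following [KR], let $A(n,2)$ be the universal C\*-algebra generated by $a_1,b_1,\dots,a_n,b_n$ subject to
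$$\sum_{i=1}^n a_i^*a_i=1,\qquad b_i^*b_i=a_i^*a_i,\qquad b_i^*a_i=0. \tag{1.1}$$
Let $w(A)$ be the least $n$ for which there is a homomorphism $A(n,2)\to A$. Then $w(A)<\infty$ if and only if $A$ has no characters. Up to a factor 3, $w(A)$ is Kirchberg's covering number and the weak divisibility number of Robert and Rørdam [KR, Proposition 3.3 and Remark 3.4].

Let $N(n)$ be the least $N$ such that $I(2,3)$ maps into every C\*-algebra containing $N$ pairwise commuting subalgebras with $w\le n$.

In these terms, [O, Theorem 1.2] says that $N(n)<\infty$, and gives no rate. It implies that $\bigotimes_k A_k$ is $\mathcal Z$-stable when the $A_k$ are separable and $w(A_k)$ is bounded, or grows at some unspecified slow rate. Some restriction is needed, even for simple $A_k$ [RR, Theorem 7.17]. The earlier embedding theorem of Dadarlat and Toms [DT, Theorem 6.2] requires subhomogeneous algebras of controlled topological dimension.

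### New results

**Theorem A.** There is an absolute constant $C$ such that, for all $n\ge16$,
$$\log_2(n/7)<N(n)\le C(\log n)^4(\log\log n)^9 .$$

**Corollary B.** Let $A$ be separable and the closure of an increasing union of subalgebras $B_0\subset B_1\subset\cdots$. Put $n_k=w(B_k\cap B_{k-1}')$. If
$$\sum_k \bigl(\log(1+n_k)\bigr)^{-p}=\infty\quad\text{for some }p>4,$$
then $A$ is $\mathcal Z$-stable.

In particular, the minimal and maximal tensor products of separable algebras $A_1,A_2,\dots$ are $\mathcal Z$-stable whenever $w(A_k)=O(\exp(k^\alpha))$ for some $\alpha<1/4$. In contrast, there are $A_k$ with $w(A_k)\le 7\cdot2^k$ whose tensor product contains no unital copy of $\mathcal Z$.

For the second result, put
$$w_A(m)=\sup\{w(A_\omega\cap C^*(S)'): S\subset A,\ |S|\le m\}.$$
For separable $A$, a diagonal argument shows that $F(A)$ has no characters exactly when the whole function $w_A$ is bounded. We show that a linear bound at a single point suffices.

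**Theorem C.** For a separable C\*-algebra $A$, the following are equivalent.

1. $A\cong A\otimes\mathcal Z$.
2. $F(A)$ has no characters.
3. $w_A(5n+1)\le n$ for some $n\ge1$.
4. $w_A(16)\le3$.

Consequently, either $w_A(m)\le 3$ for all $m$, or $w_A(5n+1)>n$ for all $n$.

The equivalence of (1) and (2) contains Christensen's theorem and is the theorem of [O]. The new statements are the upper bound in Theorem A, the positive part of Corollary B, and conditions (3) and (4). The lower bound is an explicit instance of the Euler class method of [V] and [RR]. Theorem A gives $\log N(n)=\Theta(\log\log n)$, but we do not determine the optimal power of $\log n$, which lies between 1 and 4.

The main step is Proposition 5.2: polylogarithmically many commuting algebras with $w\le n$ generate an algebra in which $w$ is polylogarithmic in $n$.

### Results used

Our proofs do not depend on [O]. Besides standard facts and the characterization of $w(A)<\infty$ above, we use two results.

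**[KR, Corollary 2.3 and Theorem 2.5], building on [DT].** Let $A$ be separable. If $D\subset F(A)$ is separable, then the infinite maximal tensor power of $D$ maps into $F(A)$. Moreover, $A$ is $\mathcal Z$-stable if and only if $I(2,3)$ maps into $F(A)$.

**[RW, Proposition 5.1].** $I(2,3)$ maps into $B$ if and only if there are orthogonal positive contractions $b_1=v^*v$ and $b_2=vv^*$ in $B$ and $\varepsilon>0$ such that $1-b_1-b_2\precsim(b_1-\varepsilon)_+$.

## 2. Preliminaries

We write $|a|^2=a^*a$ and $\operatorname{Her}(a)=\overline{aAa}$. The symbol $\mathbb E$ denotes the uniform average over a finite index set; families may contain repetitions. Constants in $O(\cdot)$ are absolute.

We write $\precsim$ and $\sim$ for Cuntz subequivalence and equivalence, and use their standard properties [APT], including the following.

- **(C1)** If $a\precsim b_1\oplus\dots\oplus b_n$ and $\varepsilon>0$, then $(a-\varepsilon)_+=\sum c_i^*b_ic_i$ for some $c_i$. If $a\precsim b$, then $(a-\varepsilon)_+\precsim(b-\eta)_+$ for some $\eta>0$.
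- **(C2)** If $h=h^*\le b$ and $b\ge0$, then $h_+\precsim b$.

Let $\mathcal C=\{f\in C([0,1],M_2):f(0)\in\mathbb C1\}$. This is the universal unital C\*-algebra generated by a square-zero contraction, namely $t\mapsto te_{21}$. It is the unitization of the cone over $M_2$, which is projective [L].

For $a\in A$, let $\rho(a)\in\{0,1,\dots,\infty\}$ be the least $n$ such that $a$ is a norm limit of sums
$$\sum_{i=1}^n c_ix_id_i,\qquad c_i,x_i,d_i\in A,\quad x_i^2=0.$$
Clearly $\rho$ is subadditive, $\rho(cad)\le\rho(a)$, and $\{\rho\le n\}$ is closed. In particular, $a\precsim b$ implies $\rho(a)\le\rho(b)$ for $a,b\in A_+$.

**Lemma 2.1.**

(a) If $y\ge0$, $\rho(y)\le n$ and $\varepsilon>0$, then $(y-\varepsilon)_+=\sum_{i=1}^n|x_ic_i|^2$ for some $x_i,c_i$ with $x_i^2=0$.

(b) $w(A)=\rho(1)$.

(c) $\rho(a)\le\rho(a^2)+1$ for every $a\in A$.

*Proof.* (a) Since $\rho(y^{1/2})\le n$, there is $b=\sum_{i\le n}c_i'x_id_i$ with $x_i^2=0$ and $\|y-b^*b\|\le\varepsilon/2$. The element $b^*b$ is at most a multiple of $\sum|x_id_i|^2$. By (C2), $(y-\varepsilon/2)_+\precsim\bigoplus x_i^*x_i$. Now apply (C1).

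(b) If $x^2=0$, then $|x|x=0$. So $a=|x|c$ and $b=xc$ satisfy
$$a^*a=b^*b=|xc|^2,\qquad b^*a=0. \tag{2.1}$$
Together with (a), this gives $w(A)\le\rho(1)$. Conversely, given (1.1), the element $x_i=a_ib_i^*$ has square zero and $a_i^*x_ib_i=(a_i^*a_i)^2$. Hence $\rho(a_i^*a_i)\le1$ and $\rho(1)\le n$.

(c) Put $b=a^*a$, $f=\min(1,(b-\varepsilon)_+/\varepsilon)$ and $g=(1-b/\varepsilon)_+$. Then $fg=0$, so $gaf$ has square zero. Since $1-g=\max(b,\varepsilon)^{-1}b$,
$$af=gaf+\max(b,\varepsilon)^{-1}a^*a^2f.$$
Thus $\rho(af)\le1+\rho(a^2)$. Finally $af\to a$ as $\varepsilon\to0$. ∎

The next lemma is the source of the logarithmic gain.

**Lemma 2.2.** Let $L\ge1$ be an integer. Let $y_1,\dots,y_n$, with $n\le2^L$, be pairwise orthogonal positive elements with $\rho(y_k)\le1$. Then $\rho(\sum y_k)\le7L$.

*Proof.* Put $z_k=(y_k-\varepsilon)_+$ and $z=\sum z_k$. It suffices to bound $\rho(z)$.

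Call $T$ *off-diagonal* if $T=\sum_{k\ne l}T_{kl}$ with $T_{kl}\in\overline{z_kAz_l}$. Label the indices by distinct binary strings of length $L$. Group the pairs $(k,l)$ by the first position at which the labels differ and by the digit of $k$ in that position. Within a group no row index is a column index, so the sum over the group has square zero. Hence $\rho(T)\le2L$.

By Lemma 2.1(a) and (2.1), write $z_k=a_k^*a_k=b_k^*b_k$ with $b_k^*a_k=0$. Then $a_k,b_k\in\overline{Az_k}$. With $a=\sum a_k$ and $b=\sum b_k$ we get
$$a^*a=z+T_1,\qquad b^*b=z+T_2,\qquad b^*a=T_3,$$
where the $T_i$ are off-diagonal. For $X=ab^*$ we have $X^2=aT_3b^*$, so $\rho(X)\le2L+1$ by Lemma 2.1(c). Since
$$z^2=a^*Xb-T_1(z+T_2)-zT_2,$$
we conclude that $\rho(z)=\rho(z^2)\le6L+1$. ∎

**Lemma 2.3.** Let $y,e$ be positive contractions and $b\ge0$, with $y\precsim b$ and $eb=b$. For every $\varepsilon>0$ there are unitaries $u_1,\dots,u_4$ with $\sum_k u_k^*eu_k\ge y-\varepsilon$.

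*Proof.* By (C1), $(y-\varepsilon)_+=v^*v$ with $v\in b^{1/2}A$. So $ev=v$ and $\|v\|\le1$. Each of $\operatorname{Re}v$ and $i\operatorname{Im}v$ is the mean of two unitaries, so $v=2\,\mathbb E_ku_k$ for four unitaries. By convexity, $v^*v=v^*ev\le4\,\mathbb E_ku_k^*eu_k$. ∎

We also need set systems with small intersections, of the kind used by Nisan and Wigderson [NW].

**Lemma 2.4.** Let $M,d,q,s$ be positive integers with $6s\le qd$ and $2^d>M^2q$. A set $\Omega$ of size $sq$ has $M$ partitions $(S_{j,a})_{a\in\mathbb Z_q}$, $1\le j\le M$, into sets of size $s$, such that $|S_\alpha\cap S_\beta|<d$ for all distinct index pairs $\alpha,\beta$.

*Proof.* Take $\Omega=\{1,\dots,s\}\times\mathbb Z_q$. Choose independent uniformly random functions $c_j:\{1,\dots,s\}\to\mathbb Z_q$, and let $S_{j,a}$ be the graph of $c_j+a$. For $j\ne k$ and $a\in\mathbb Z_q$, the probability that $c_j-c_k=a$ at $d$ or more points is at most
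$$\binom sd q^{-d}\le\Bigl(\frac{3s}{dq}\Bigr)^d\le2^{-d}.$$
There are fewer than $M^2q$ such events, so with positive probability none occurs. ∎

For such partitions, suppose positive elements $b_{ij}$ satisfy $\mathbb E_jb_{ij}\ge\delta$ for every $i\in\Omega$. Since $t_+\ge t$,
$$\mathbb E_{j,a}\Bigl(\frac1s\sum_{i\in S_{j,a}}b_{ij}-\frac\delta2\Bigr)_+\ \ge\ \mathbb E_{i}\mathbb E_jb_{ij}-\frac\delta2\ \ge\ \frac\delta2. \tag{2.2}$$

## 3. A small family that is large on average

The elements $a_i^*a_i$ in (1.1) have average $1/n$. In this section we replace $1/n$ by an absolute constant, without using tensor products.

**Lemma 3.1.** Let $L\ge1$ be an integer and $c$ a contraction with $\rho(c)\le2^L$. There is a family of $L^{4L}$ contractions $c_j$ with
$$\rho(c_j)\le7L,\qquad \bigl\|\mathbb E_j|c-c_j|^2\bigr\|^{1/2}\le2/L .$$

*Proof.* Put $q=L^4$.

*Splitting.* Let $y\ge0$ with $\rho(y)\le2k$. Let $g=\psi(y)$, where $\psi:[0,\infty)\to[0,1]$ is continuous and vanishes near $0$. We claim that for each $t=1,\dots,q$ there are two orthogonal positive contractions $e_t^\pm\in\operatorname{Her}(y)$ such that
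$$\rho(e_t^\pm)\le k,\qquad \sum_{t=1}^q|(1-e_t^+-e_t^-)g|^2\le2. \tag{3.1}$$

Choose $p=\chi(y)$, where $\chi$ is a function of the same kind that equals $1$ on the support of $\psi$. For small $\varepsilon$ we have $p=\theta(y)(y-\varepsilon)_+\theta(y)$ with $\theta$ continuous. By Lemma 2.1(a), $p=p_1+p_2$ with $p_i\ge0$ and $\rho(p_i)\le k$.

Choose distinct $\lambda_1,\dots,\lambda_q\in(0,1)$. For $\eta>0$ put
$$h_t=p_1-\lambda_tp,\qquad e_t^\pm=\min(1,(h_t)_\pm/\eta),\qquad K_t=1-e_t^+-e_t^-.$$
We have $h_t\in\operatorname{Her}(y)$ and $-p_2\le h_t\le p_1$. So (C2) gives $\rho(e_t^\pm)\le k$. Also $\|h_tK_t\|\le\eta$, and therefore
$$|\lambda_t-\lambda_s|\,\|K_spK_t\|=\|K_s(h_s-h_t)K_t\|\le2\eta .$$
For small $\eta$, the matrix $(K_spK_t)_{s,t}$ thus has norm at most 2. Its norm equals $\|\sum_tp^{1/2}K_t^2p^{1/2}\|$. Since $p^{1/2}g=g$, this proves (3.1).

*Iteration.* Say that a contraction has *level* $m$ if it lies in $\overline{yA}$, where $y=\sum_Iy_I$ is a sum of $2^m$ pairwise orthogonal positive elements with $\rho(y_I)\le2^{L-m}$. The element $c$ has level 0, with $y=cc^*$.

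Let $c'$ have level $m<L$. Choose $g=\psi(y)=\sum_I\psi(y_I)$ as above, with $\|c'-gc'\|\le 1/(2\sqrt q)$. Apply the splitting to each $y_I$, and put $e_t=\sum_I(e_{I,t}^++e_{I,t}^-)$. Each $e_tc'$ is a contraction of level $m+1$. The algebras $\operatorname{Her}(y_I)$ are orthogonal, so $\sum_t|(1-e_t)g|^2\le2$. By the triangle inequality for the Hilbert module norm $\|\mathbb E|\cdot|^2\|^{1/2}$,
$$\bigl\|\mathbb E_t|c'-e_tc'|^2\bigr\|^{1/2}\le\sqrt{2/q}+\frac1{2\sqrt q}\le\frac2{L^2}.$$

After $L$ rounds we have $q^L$ contractions of level $L$, with total error at most $2/L$. By Lemma 2.2, each has $\rho\le7L$. ∎

Call a self-adjoint element $Z$ *symmetric* if it is unitarily equivalent to $-Z$. Put $\delta_0=2^{-19}$.

**Proposition 3.2.** For each integer $L\ge16$ there is $M\le L^{9L}$ such that every $A$ with $w(A)\le2^L$ contains symmetric contractions $Z_1,\dots,Z_M$ with $\mathbb E_jZ_j^2\ge\delta_0$.

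*Proof.* Put $L_0=L$ and $L_{i+1}=\lceil\log_2(7L_i)\rceil$, stopping at the first term that is at most 15. As long as $L_i\ge16$, we have $L_{i+1}\le L_i/2$.

Apply Lemma 3.1 to $1$ with parameter $L_0$, then to each resulting contraction with parameter $L_1$, and so on for all $L_i\ge16$. This gives $\prod_iL_i^{4L_i}\le L^{8L}$ contractions $c_j$ with
$$\rho(c_j)\le2^{15},\qquad\bigl\|\mathbb E|1-c_j|^2\bigr\|^{1/2}\le\sum_{L_i\ge16}\frac2{L_i}\le\frac14 .$$
Evaluating on states gives $\mathbb E|c_j|^2\ge9/16$. Hence $\mathbb E(|c_j|^2-1/16)_+\ge1/2$. Split each of these elements into $2^{15}$ summands by Lemma 2.1(a). We obtain a family of positive contractions $z$ with average at least $2^{-16}$, each satisfying $z\precsim x^*x$ for some square-zero contraction $x$.

Fix such $z$ and $x$, and let $\varepsilon=2^{-18}$. Choose $\eta>0$ with $(z-\varepsilon)_+\precsim b:=(x^*x-\eta)_+$. Let $\psi:[0,\infty)\to[0,1]$ be continuous, equal to $0$ on $[0,\eta/2]$ and to $1$ on $[\eta,\infty)$. Put
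$$Z=\psi(x^*x)-\psi(xx^*),\qquad v=x\max(x^*x,\eta/2)^{-1/2}.$$
A pointwise computation in $\mathcal C$ shows that $Z$ is a contraction, that $Z^2b=b$, and that $\exp(\frac\pi2(v-v^*))$ conjugates $Z$ to $-Z$.

By Lemma 2.3, there are four unitary conjugates of $Z$ whose squares sum to at least $z-2\varepsilon$. Collect these for all $z$. Their squares have average at least $(2^{-16}-2\varepsilon)/4=\delta_0$. Their number depends only on $L$ and is at most $2^{17}L^{8L}\le L^{9L}$. ∎

## 4. A single self-adjoint element

In this section and the next, $L\ge16$ is an integer and $\ell=L\log L$. Put $\delta_1=\delta_0/48$.

We now combine the family from Section 3 into one element that is far from every scalar. A sum of $s$ commuting symmetric elements fluctuates on the scale $\sqrt s$, while an operator involving only $d$ of the factors changes it by $O(d)$. This is analogous to the obstruction to approximating parity by polynomials of low degree [S].

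**Proposition 4.1.** There are positive integers $N_1=O(\ell^3)$ and $H,M'\le\exp(O(\ell))$, depending only on $L$, with the following property. Any algebra generated by $N_1$ commuting subalgebras with $w\le2^L$ contains a self-adjoint $h$ with $\|h\|\le H$, and positive contractions $y_1,\dots,y_{M'}$, such that
$$\mathbb E_jy_j\ge\delta_1,\qquad y_j\precsim\bigl(|h-\lambda|-\tfrac12\bigr)_+\quad\text{for all }j\text{ and all }\lambda\in\mathbb R .$$

*Proof.* Take $M$ from Proposition 3.2. Let $d$ be the least positive integer with $2^d>216M^2d/\delta_0$, and put
$$s=36d^2/\delta_0,\qquad q=216d/\delta_0,\qquad N_1=sq .$$
Then $d=O(\ell)$ and $N_1=O(\ell^3)$, and Lemma 2.4 applies. Index the subalgebras as $A_i$, $i\in\Omega$. In each $A_i$ choose $Z_{i1},\dots,Z_{iM}$ by Proposition 3.2, and unitaries $V_{ij}$ with $V_{ij}^*Z_{ij}V_{ij}=-Z_{ij}$.

*The element $h$.* Let $f(t)=\min(1,(t-d)_+)$. For an index $\alpha$ belonging to the $j$-th partition, put
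$$Q_\alpha=\sum_{i\in S_\alpha}Z_{ij},\qquad V_\alpha=\prod_{i\in S_\alpha}V_{ij},\qquad a_\alpha=f(Q_\alpha),\qquad b_\alpha=f(-Q_\alpha).$$
Then $b_\alpha a_\alpha=0$ and $b_\alpha V_\alpha=V_\alpha a_\alpha$. Define
$$G_\alpha=V_\alpha a_\alpha+a_\alpha V_\alpha^*,\qquad h=\sum_\alpha G_\alpha .$$
We have $\|h\|\le H:=2Mq$ and $b_\alpha G_\alpha a_\alpha=V_\alpha a_\alpha^3$.

Let $\beta\ne\alpha$, and put $Q'=\sum_{i\in S_\alpha\setminus S_\beta}Z_{ij}$. This element commutes with $Q_\alpha$ and with $G_\beta$, and $\|Q_\alpha-Q'\|\le d-1$. Hence $k=\min(1,Q'_+)$ satisfies $ka_\alpha=a_\alpha$ and $b_\alpha k=0$. It follows that
$$b_\alpha G_\beta a_\alpha=b_\alpha G_\beta ka_\alpha=b_\alpha kG_\beta a_\alpha=0.$$
Thus $b_\alpha(h-\lambda)a_\alpha=V_\alpha a_\alpha^3$ for every real $\lambda$, and so
$$a_\alpha^6\le a_\alpha(h-\lambda)^2a_\alpha\le a_\alpha\bigl((h-\lambda)^2-\tfrac14\bigr)_+a_\alpha+\tfrac14 .$$
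We have $f(t)=1$ wherever $f(t-1)\neq0$. Together with (C2), this gives
$$f(Q_\alpha-1)\precsim\bigl(a_\alpha^6-\tfrac14\bigr)_+\precsim\bigl(|h-\lambda|-\tfrac12\bigr)_+ . \tag{4.1}$$

*The elements $y$.* There is a family of at most $16s^4$ vectors $\sigma\in\{\pm1\}^s$ whose uniform distribution is invariant under negation and has four-wise independent uniform coordinates. To construct it, take a field of characteristic 2 with between $s$ and $2s$ elements. Evaluate all polynomials of degree at most 3 at $s$ distinct points, and apply a nontrivial additive character.

Enumerate each $S_\alpha$ and put
$$y_{\alpha,\sigma}=f\Bigl(\sum_{i\in S_\alpha}\sigma_iZ_{ij}-1\Bigr).$$
This is a unitary conjugate of $f(Q_\alpha-1)$, so (4.1) gives the required comparison. The number of these elements is $M'\le16s^4Mq$.

For numbers $z_i\in[-1,1]$, let $X=\sum\sigma_iz_i$ and $\nu=\sum z_i^2$. Then $\mathbb EX^2=\nu$ and $\mathbb EX^4\le3\nu^2$. By the Paley–Zygmund inequality and symmetry, $X\ge\sqrt{\nu/2}$ with probability at least $1/24$. If $\nu\ge\delta_0s/2$, then $\sqrt{\nu/2}\ge3d\ge d+2$, so $f(X-1)=1$ on this event.

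The $Z_{ij}$ with $i\in S_\alpha$ commute. Joint functional calculus therefore gives
$$\mathbb E_\sigma y_{\alpha,\sigma}\ge\frac1{24}\Bigl(\frac1s\sum_{i\in S_\alpha}Z_{ij}^2-\frac{\delta_0}2\Bigr)_+ .$$
Averaging over $\alpha$ and using (2.2), we get $\mathbb E\,y_{\alpha,\sigma}\ge\delta_0/48$. ∎

## 5. Reducing $w$

**Lemma 5.1.** For $0<\delta\le1$ and $M\ge2$ there is an integer $R\le C_\delta\log M$ with the following property. Let $B_1,\dots,B_R$ be commuting subalgebras of $B$. Suppose that $B_i$ contains orthogonal positive contractions $r_i,e_i$ and unitaries $u_{i1},\dots,u_{iM}$ with $\mathbb E_ju_{ij}^*e_iu_{ij}\ge\delta$. Then $r=\prod r_i$ and $e=\sum e_i$ satisfy
$$\rho(r)\le1,\qquad r\oplus r\precsim e .$$

*Proof.* Let $\kappa=\lceil2/\delta\rceil$ and $q=6\kappa$. Let $d$ be least with $2^d>4M^2q$, and put $s=\kappa d$ and $R=sq$. Lemma 2.4 gives $2M$ partitions of $\{1,\dots,R\}$. Set $u_{i,j+M}=u_{ij}$. For $\alpha=(j,a)$ put
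$$E_\alpha=\frac1s\sum_{i\in S_\alpha}e_i,\qquad U_\alpha=\prod_{i\in S_\alpha}u_{ij},\qquad p_\alpha=\bigl(E_\alpha-\tfrac\delta2\bigr)_+^{1/2}\prod_{i\notin S_\alpha}r_i .$$

The $p_\alpha$ are pairwise orthogonal. Indeed, the $r_i$ and $e_i$ generate a commutative algebra. At a point of its spectrum where $p_\beta\ne0$, we have $e_i=0$ for all $i\notin S_\beta$. For $\alpha\ne\beta$ this gives $E_\alpha\le d/s\le\delta/2$, so $p_\alpha=0$ there. Also $p_\alpha^2\le e$ and $re=0$, so $p_\alpha\in\operatorname{Her}(e)$ and $rp_\alpha=0$.

Put
$$c_\alpha=\bigl(E_\alpha-\tfrac\delta2\bigr)_+^{1/2}U_\alpha r=p_\alpha U_\alpha\prod_{i\in S_\alpha}r_i .$$
Let $c$ be the sum of the $c_\alpha$ with $j\le M$, and $c'$ the sum of the others. By orthogonality and (2.2),
$$c^*c=r\sum_{j\le M,\ a}\Bigl(\frac1s\sum_{i\in S_{j,a}}u_{ij}^*e_iu_{ij}-\frac\delta2\Bigr)_+r\ \ge\ \frac\delta2r^2 .$$
The same holds for $c'$.

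Since $c\in Br$ and $rc=0$, we have $c^2=0$. Hence $\rho(r)\le\rho(c^*c)\le1$. Finally, $cc^*$ and $c'c'^*$ are orthogonal elements of $\operatorname{Her}(e)$, so $r\oplus r\precsim cc^*+c'c'^*\precsim e$. ∎

**Proposition 5.2.** There is $N_2=O(\ell^4)$, depending only on $L$, such that any algebra $B$ generated by $N_2$ commuting subalgebras with $w\le2^L$ has $w(B)=O(\ell^3)$.

*Proof.* Take $N_1,H,M'$ from Proposition 4.1. Take $R=O(\ell)$ from Lemma 5.1, with parameters $\delta_1/8$ and $4M'$. Put $N_2=N_1R$. Group the given subalgebras into $R$ blocks of size $N_1$, generating commuting algebras $B_1,\dots,B_R$. Let $h_i\in B_i$ be given by Proposition 4.1.

For $\lambda=(\lambda_i)\in\mathbb R^R$, consider the orthogonal positive contractions
$$r_i=\bigl(\tfrac14-|h_i-\lambda_i|\bigr)_+,\qquad e_i=\min\bigl(1,\,4(|h_i-\lambda_i|-\tfrac14)_+\bigr).$$
The element $e_i$ acts as a unit on $(|h_i-\lambda_i|-\frac12)_+$. Proposition 4.1 and Lemma 2.3, with $\varepsilon=\delta_1/2$, give $4M'$ unitaries in $B_i$ with $\mathbb E\,u^*e_iu\ge\delta_1/8$. By Lemma 5.1,
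$$r(\lambda):=\prod_{i=1}^R\bigl(\tfrac14-|h_i-\lambda_i|\bigr)_+$$
satisfies $\rho(r(\lambda))\le1$.

As a function of $(h_1,\dots,h_R)$, the element $r(\lambda)$ is nonzero exactly on the open cube of side $1/2$ centred at $\lambda$. For $k=0,\dots,R$ let
$$\Lambda_k=\tfrac12\Bigl(\mathbb Z^R+\tfrac k{R+1}(1,\dots,1)\Bigr)\cap[-H-1,H+1]^R .$$
The cubes centred in one $\Lambda_k$ are disjoint, and $|\Lambda_k|\le(4H+5)^R$. By Lemma 2.2,
$$\rho\Bigl(\sum_{\lambda\in\Lambda_k}r(\lambda)\Bigr)=O(R\log H)=O(\ell^2).$$

A point $t\in[-H,H]^R$ misses all cubes of the $k$-th family only if $2t_i\in\mathbb Z+\frac12+\frac k{R+1}$ for some $i$. Each of the $R$ coordinates excludes at most one $k$, so the $R+1$ families cover $[-H,H]^R$. Hence $\sum_k\sum_{\lambda\in\Lambda_k}r(\lambda)$ is invertible, and $w(B)=\rho(1)=O(\ell^3)$. ∎

## 6. Proofs of Theorem A and Corollary B

### Finiteness

To start an induction we need $N(n)<\infty$. This is [O, Theorem 1.2]. We include a short derivation from the results above. As in [O], it passes through a full square-zero element; Step 2 is the argument of [KR, Proposition 6.1].

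**Proposition 6.1.** $N(n)<\infty$ for every $n$.

*Proof.* It suffices to map $I(2,3)$ into a finite maximal tensor power of $A(n,2)$. In each step, $B$ denotes the tensor power obtained so far.

*Step 1: two full orthogonal elements.* By Proposition 4.1, some $B$ contains a self-adjoint $h$, with $\|h\|\le H$, such that $(|h-\lambda|-\frac12)_+$ is full for every $\lambda$. So the spectrum of $h$ has diameter greater than 1 in every representation.

Take $R\ge4\pi H$, and let $Q\in B^{\otimes R}$ be the sum of the $R$ copies of $h$. In an irreducible representation, the copies of $B$ generate commuting von Neumann factors. A product of nonzero elements from different factors is therefore nonzero. Hence every sum of spectral values of the copies of $h$ lies in the spectrum of $Q$.

Switch the summands, one at a time, from their smallest to their largest value. This gives an increasing chain in the spectrum of $Q$, with steps at most $2H$ and total length greater than $4\pi H$. So $\sin(t/H)$ takes both signs on that spectrum. The positive and negative parts of $\sin(Q/H)$ are thus full.

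*Step 2: a full square-zero element.* Let $a,b\in B_+$ be full and orthogonal. Choose $z_1,\dots,z_{2^m}\in bBa$ that generate $B$ as an ideal. Let $t_1,\dots,t_{2^m}\in B^{\otimes m}$ be the elementary tensors with entries in $\{a,b\}$. They are full and pairwise orthogonal. The element $x=\sum t_k\otimes z_k$ has square zero. Its ideal contains every $t_k^2\otimes z_k$, so $x$ is full.

*Step 3: joining order zero maps.* Completely positive contractive order zero maps $\phi$ on $M_2$ correspond to homomorphisms on $\mathcal C$, with $\phi(m)$ the image of $t\mapsto tm$ [WZ]. Choose a continuous unitary $U:[0,1]^2\setminus\{0\}\to M_2\otimes M_2$ that equals $1$ when $t\ge t'/2$ and equals the flip when $t=0$. The functions
$$(t,t')\mapsto\max(t,t')\,U(t,t')(m\otimes1)U(t,t')^*\qquad(m\in M_2)$$
lie in $\mathcal C\otimes\mathcal C$. So two such maps $\phi,\phi'$ with commuting ranges give a third, $\phi\vee\phi'$, into the algebra they generate. A pointwise check shows that
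$$(\phi\vee\phi')(1)=\max(\phi(1),\phi'(1))$$
and
$$\bigl((\phi\vee\phi')(e_{11})-\tfrac12\bigr)_+\ge\bigl(\phi(e_{11})-\tfrac12\bigr)_+\bigl(\phi'(1)-\tfrac12\bigr)_+ . \tag{6.1}$$

*Step 4: the dimension drop algebra.* By Step 2 there is a homomorphism $\mathcal C\to B$ under which the scalar function $t$ has full image $\tau$. Choose $\eta>0$ such that $e=(\tau-\eta)_+$ is full. Let $\phi(m)$ be the image of $t\mapsto\min(1,t/\eta)m$. Then $1-\phi(1)$ is orthogonal to $e$. Since $e$ is full and unitaries span $B$, some finite average of unitary conjugates of $e$ is invertible.

Apply Lemma 5.1 in $B^{\otimes R}$ to the copies $r_i$ of $1-\phi(1)$ and $e_i$ of $e$. Let $\Phi$ be the iterated join of the copies of $\phi$, and put
$$r=1-\Phi(1),\qquad u=\bigl(\Phi(e_{11})-\tfrac12\bigr)_+,\qquad v=\bigl(\Phi(1)-\tfrac12\bigr)_+ .$$
We have $r=\min_ir_i\sim\prod r_i$ and $\Phi(1)e_i=e_i$. Hence $r\oplus r\precsim v\sim u\oplus u$.

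Let $\Psi$ be the join of the two copies of $\Phi$ in $B^{\otimes R}\otimes B^{\otimes R}$. Then
$$1-\Psi(1)\sim r\otimes r\precsim(u\oplus u)\otimes r\sim u\otimes(r\oplus r)\precsim u\otimes v\precsim\bigl(\Psi(e_{11})-\tfrac12\bigr)_+,$$
where the last step is (6.1). Now [RW, Proposition 5.1] gives the homomorphism. ∎

### The upper bound

Write $\ell(n)=\log n\,\log\log n$. Group the commuting algebras into blocks, and apply Proposition 5.2 to each block with $L=\lceil\log_2n\rceil$. For an absolute constant $C_1$ and all large $n$, this gives
$$N(n)\le C_1\ell(n)^4\,N\bigl(\lfloor C_1\ell(n)^3\rfloor\bigr). \tag{6.2}$$

Choose $n_0$ so that, for $n>n_0$, inequality (6.2) holds and
$$2\le C_1\ell(n)^3<n,\qquad C_1\ell(n)^4\bigl(\log(C_1\ell(n)^3)\bigr)^5\le(\log n)^5 .$$
By Proposition 6.1 there is $K$ with $N(n)\le K(\log n)^5$ for $2\le n\le n_0$. By (6.2) and induction, the same bound holds for all $n\ge2$. Substituting it into (6.2) once more gives
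$$N(n)=O\bigl((\log n)^4(\log\log n)^9\bigr).$$

### The lower bound

First, $w(I(2,3))\le3$. Indeed, in [RW, Proposition 5.1] we have $v^2=0$, so each of $b_1$, $b_2$ and $1-b_1-b_2$ has $\rho\le1$.

Let $\theta$ be the trivial line bundle and $\gamma$ the hyperplane bundle over $\mathbb{CP}^m$. Let $E_m$ be the algebra of continuous endomorphisms of $\theta\oplus\gamma$. The bundle $\gamma$ has $m+1$ sections with no common zero. They give square-zero elements $x_i\in E_m$ with $\sum(x_i^*x_i+x_ix_i^*)$ invertible. Thus $w(E_m)\le2m+2$.

Put $m_k=3\cdot2^k$ and $A_k=E_{m_k}$, so that $w(A_k)\le7\cdot2^k$. Then $A_1\otimes\dots\otimes A_N$ is the endomorphism algebra of $\theta\oplus\eta$ over $\prod_k\mathbb{CP}^{m_k}$, where
$$\eta=\bigoplus_{\emptyset\ne S\subset\{1,\dots,N\}}\ \bigotimes_{k\in S}\gamma_k .$$
In the cohomology ring $\mathbb Z[z_1,\dots,z_N]/(z_1^{m_1+1},\dots,z_N^{m_N+1})$, the Euler class of $\eta^{\oplus6}$ is
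$$\prod_{S\neq\emptyset}\Bigl(\sum_{k\in S}z_k\Bigr)^6 .$$
All its coefficients are nonnegative. Choosing $z_{\max S}$ in each factor produces the monomial $\prod_kz_k^{m_k}$. So the class is nonzero, and any six sections of $\eta$ have a common zero.

Suppose that $1=\sum_{i=1}^3|x_ic_i|^2$ with $x_i^2=0$. Let $\xi$ be the unit section of $\theta$. At some point, the $\eta$-components of all $x_i\xi$ and $c_i\xi$ vanish. There $\xi$ is an eigenvector of each $c_i$ and each $x_i$. Since $x_i^2=0$, this forces $x_ic_i\xi=0$ for all $i$, a contradiction.

Thus $w(A_1\otimes\dots\otimes A_N)>3$, and $I(2,3)$ does not map into this algebra. Taking $N=\lfloor\log_2(n/7)\rfloor$ gives $N(n)>\log_2(n/7)$. This proves Theorem A. ∎

### Proof of Corollary B

Fix $k_0$. We claim that, for some $n$, at least $N(n)$ indices $k>k_0$ satisfy $n_k\le n$. Otherwise, by Theorem A, only $O(2^{4m}(m+1)^9)$ indices $k>k_0$ would satisfy $2^m\le\log_2(1+n_k)<2^{m+1}$. The series would then converge for every $p>4$.

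The algebras $B_k\cap B_{k-1}'$ with $k>k_0$ commute with each other and with $B_{k_0}$. So the claim gives a homomorphism $I(2,3)\to A\cap B_{k_0}'$. As $k_0\to\infty$, these maps define a homomorphism $I(2,3)\to F(A)$. Hence $A$ is $\mathcal Z$-stable.

For tensor products, take $B_k=A_1\otimes\dots\otimes A_k$, so that $n_k\le w(A_k)$. We may assume $\alpha>0$, and we take $p=1/\alpha$.

Finally, let $A_k=E_{m_k}$ as above. Since the cone over $M_2$ is projective, each square-zero element of $\bigotimes A_k$ is a limit of square-zero elements from the finite stages. So $w(\bigotimes A_k)\le3$ would give an invertible element with $\rho\le3$ at a finite stage, which we have excluded. Therefore neither $I(2,3)$ nor $\mathcal Z$ maps into $\bigotimes A_k$. ∎

## 7. Proof of Theorem C

A commuting copy of $\mathcal Z$ reduces the number of generators of a C\*-algebra [TW]. The next lemma shows that a commuting solution of (1.1) also does so, once there are more than $5n$ generators. Here "generated" means generated as a unital C\*-algebra.

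**Lemma 7.1.** Let $B\subset P$ be generated by $5n+1$ elements, and suppose $w(P\cap B')\le n$. Then $B$ is contained in a subalgebra of $P$ generated by $5n$ elements.

*Proof.* Choose $a_i,b_i\in P\cap B'$ satisfying (1.1), and let $D$ be the algebra they generate. As in Lemma 2.1(b), the square-zero elements $x_i=a_ib_i^*$ generate $D$ as an ideal.

Name the generators of $B$ as $y_2,\dots,y_{3n+1}$ and $z_1,\dots,z_{2n+1}$. Put
$$g_t=y_t+\sum_{i+j=t}x_iz_j\qquad(2\le t\le3n+1).$$
Let $E$ be generated by the $5n$ elements $a_i,b_i,g_t$. We show that $E$ contains every $y_t$ and $z_j$.

The vector space quotient $P/E$ is a $D$-bimodule. Let $X$ be the algebraic sub-bimodule generated by the classes of the $y_t$ and $z_j$. These classes commute with $D$.

Suppose $X\ne0$. Being finitely generated, $X$ has a simple quotient bimodule $Y$. Some generator has a nonzero image $\xi\in Y$. Since $\xi$ commutes with $D$, the map $d\mapsto d\xi$ identifies $Y$ with $D/J$ for a maximal two-sided ideal $J$. Such an ideal is closed, so $D/J$ is a simple unital C\*-algebra and has centre $\mathbb C$.

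The images of $y_t$ and $z_j$ in $D/J$ are therefore scalars $\mu_t$ and $\nu_j$, not all zero. Write $\pi:D\to D/J$ for the quotient map. Since $g_t\in E$,
$$\mu_t1+\sum_{i+j=t}\nu_j\pi(x_i)=0\qquad\text{for all }t .$$
In particular, some $\nu_j$ is nonzero. Take the least such $j$, and the least $i$ with $\pi(x_i)\ne0$. For $t=i+j$ the equation reads $\mu_t1+\nu_j\pi(x_i)=0$. So $\pi(x_i)$ is a nonzero scalar of square zero, which is impossible. Hence $X=0$ and $B\subset E$. ∎

*Proof of Theorem C.* If (1) holds, then $I(2,3)$ maps into $F(A)$. So $w_A(m)\le3$ for all $m$, and (4) holds. Condition (4) is (3) with $n=3$.

Assume (3). Then for every $S\subset A$ with $|S|\le5n+1$ and every $\varepsilon>0$, there are contractions in $A$ that satisfy (1.1) and commute with $S\cup S^*$, both up to $\varepsilon$. Apply this to the $k$-th terms of representing sequences, with $\varepsilon=1/k$. It follows that
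$$w(A_\omega\cap B')\le n\quad\text{whenever }B\subset A_\omega\text{ is generated by }5n+1\text{ elements}. \tag{7.1}$$

By Lemma 7.1, every such $B$ lies in a subalgebra of $A_\omega$ generated by $5n$ elements. Adjoining one element at a time, we see that every finite subset of $A_\omega$ lies in a subalgebra generated by $5n$ elements. By (7.1), $w(A_\omega\cap C^*(S)')\le n$ for every finite $S\subset A$. Since $A$ is separable, a diagonal argument gives $w(F(A))\le n$. This proves (2).

Assume (2). Then $F(A)$ contains an image of $A(n,2)$ for some $n$. By [KR, Corollary 2.3], it contains $N(n)$ commuting images. So $I(2,3)$ maps into $F(A)$, and (1) follows. ∎

We do not know whether $N(n)=O(\log n)$, or whether the linear rate in Theorem C is optimal.
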